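\documentclass[12pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{natbib}
\usepackage{fullpage}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\kl}{\mathrm{kl}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\Fn}{\hat{F}_n}

\title{The Dvoretzky--Kiefer--Wolfowitz--Massart inequality without identical distributions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle
\sloppy

\begin{abstract}
The Dvoretzky--Kiefer--Wolfowitz--Massart inequality and its local refinement by \citet{reeve} concern identically distributed observations. For observations which are merely independent, the known bound is larger by a factor of $e$. We remove this factor in two regimes. First, the local bound holds for all independent samples of every size when the failure probability is at most $1/20$. Second, it holds for failure probabilities up to $1/2$ once the threshold exceeds $C/n$, where $C$ is an absolute constant. In particular, for all sufficiently large $n$, the two-sided inequality holds with the optimal constant $2$ for all independent samples and all deviations. Some restriction on the one-sided failure probability is necessary. The main tool is a discrete analogue of Ehrhard's inequality.
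\end{abstract}

Suppose that $X_1,\ldots,X_n$ are independent real random variables and that $X_i$ has distribution function $F_i$. For $t\in\R$ put
\[
\Fn(t):=\frac1n\sum_{i=1}^n\one_{\{X_i\le t\}},\qquad F(t):=\frac1n\sum_{i=1}^nF_i(t).
\]
When the $F_i$ coincide, the deviations of $\Fn$ from $F$ are well understood. \citet{dkw} showed that $\sqrt n\sup(\Fn-F)$ has a sub-Gaussian tail. \citet{massart} proved the tail bound $e^{-2\xi^2}$ conjectured by \citet{bm}, on condition that this bound is at most $1/2$. Local versions were studied by \citet{maillard} and \citet{bartl}. \citet{reeve} used a reverse martingale to remove Massart's condition and to prove a local bound with a Kullback--Leibler exponent, and \citet{leboudec} simplified the argument in the global case. The martingale property is lost when the $F_i$ differ. At a single point $t$, \citet{hoeffding} showed that the tails are nevertheless heaviest for identical distributions. For the supremum, \citet{bretagnolle} obtained a comparison of convex moments, and converting it to a tail bound costs a factor of $e$ \citep[Chapter 25]{sw}. To our knowledge the best bound to date is that of \citet[Proposition 5.1]{perier}, who combine this with Reeve's result to obtain
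\begin{equation}\label{eq:old}
\Prob\Bigl\{\sup_{t\in\R}\sqrt n\,\{\Fn(t)-F(t)\}>\xi\Bigr\}\le e\cdot e^{-2\xi^2}.
\end{equation}
Heterogeneity does carry a cost for some boundaries, such as that of the Simes test \citep{barber}. We show that it carries none here.

We follow the notation of \citet{reeve}. Let $\kl(a\|b):=a\log(a/b)+(1-a)\log\{(1-a)/(1-b)\}$, with the usual conventions at $0$ and $1$, and let
\[
\omega(p,\varepsilon):=\sup\{\eta\in[0,1-p]:\kl(p+\eta\|p)\le\varepsilon\},\qquad \varepsilon(n,\delta):=\log(1/\delta)/n.
\]
For an interval $\I\subseteq\R$, write $p_{\min}:=\inf_{\I}F$ and $p_{\max}:=\sup_{\I}F$, and set
\[
\omega_\I(\delta):=\sup_{p\in[p_{\min},p_{\max}]}\omega\bigl(p,\varepsilon(n,\delta)\bigr),\qquad Z_\I:=\sup_{t\in\I}\{\Fn(t)-F(t)\}.
\]
The following theorem assumes nothing about $F_1,\ldots,F_n$.

\begin{theorem}\label{thm:main}
There is an absolute constant $C$ such that, for every $n$ and every interval $\I\subseteq\R$,
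\begin{enumerate}
\item[(i)] $\Prob\{Z_\I>\omega_\I(\delta)\}\le\delta$ for all $\delta\in(0,1/20]$;
\item[(ii)] $\Prob\{Z_\I>\omega_\I(\delta)\vee(C/n)\}\le\delta$ for all $\delta\in(0,1/2]$.
\end{enumerate}
\end{theorem}

When $F$ is continuous, $\omega_\I(\delta)$ is exactly the threshold in \citet[Theorem 1]{reeve}. That theorem is stated with the supremum over the values of $F$ on $\I$. If $F$ has atoms, the whole of $[p_{\min},p_{\max}]$ is needed in general, even for identical distributions; Section \ref{sec:cor} gives an example.

Behind part (i) is an exact comparison, which extends that of \citet{hoeffding} from a point to an interval. Let $Z_\I^*$ denote the statistic $Z_\I$ computed from $n$ independent variables which all have distribution function $F$.

\begin{theorem}\label{thm:compare}
If $\eta\ge\omega_\I(1/20)\vee(1/n)$, then $\Prob\{Z_\I>\eta\}\le\Prob\{Z_\I^*>\eta\}$.
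\end{theorem}

The first corollary replaces $e$ in \eqref{eq:old} by $1$, which is optimal already for identical distributions \citep{smirnov}. For $n\ge n_0$ it is Massart's theorem with independence as the only hypothesis on the sample.

\begin{corollary}\label{cor:dkw}
There is an absolute constant $n_0$ such that, for $\xi>0$,
\[
\Prob\Bigl\{\sup_{t\in\R}\sqrt n\,\{\Fn(t)-F(t)\}>\xi\Bigr\}\le e^{-2\xi^2}
\]
whenever $e^{-2\xi^2}\le1/20$, and also whenever $e^{-2\xi^2}\le 1/2$ and $n\ge n_0$. Moreover,
\[
\Prob\Bigl\{\sup_{t\in\R}\sqrt n\,|\Fn(t)-F(t)|>\xi\Bigr\}\le 2e^{-2\xi^2}
\]
whenever $2e^{-2\xi^2}\le1/10$, and for every $\xi>0$ when $n\ge n_0$.
\end{corollary}

The second corollary says that, in the tail, the exact distribution of the one-sided Kolmogorov--Smirnov statistic is conservative under heterogeneity.

\begin{corollary}\label{cor:ks}
If $\eta\in(0,1)$ and $e^{-2n\eta^2}\le1/20$, then
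\[
\Prob\{Z_\R>\eta\}\le\eta\sum_{j=0}^{\lfloor n(1-\eta)\rfloor}\binom nj\Bigl(\eta+\frac jn\Bigr)^{j-1}\Bigl(1-\eta-\frac jn\Bigr)^{n-j},
\]
with equality when the $F_i$ are equal and continuous.
\end{corollary}

In contrast with the identically distributed case, the failure probability has to be restricted.

\begin{proposition}\label{prop:fail}
Let $(\sqrt5-1)/2<\delta<1$. For all large even $n$ there are $F_1,\ldots,F_n$ with $\Prob\{Z_\R>\sqrt{\varepsilon(n,\delta)/2}\}>\delta$. Hence $1/2$ in Theorem \ref{thm:main}(ii) cannot be replaced by any number above $(\sqrt5-1)/2\approx0.618$.
\end{proposition}

We expect that the term $C/n$ can be deleted from Theorem \ref{thm:main}(ii), so that $n_0=1$, but we have not proved this. The case left open is $1/20<\delta\le1/2$ with $\omega_\I(\delta)<C/n$. Our constants $C$ and $n_0$ come from a compactness argument and are not explicit.

Section \ref{sec:main} proves the two theorems, subject to technical lemmas which are established in Section \ref{sec:tech} and to a discrete Ehrhard inequality which is established in Section \ref{sec:ehrhard}. The corollaries and examples are treated in Section \ref{sec:cor}.

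\section{Proof of Theorems \ref{thm:main} and \ref{thm:compare}}\label{sec:main}

For $A,B>0$ and $0\le z\le B$ define
\begin{align}
K(A,B,z)&:=(A+z)\log(1+z/A)+(B-z)\log(1-z/B)\nonumber\\
&\phantom{:}=z^2\int_0^1(1-u)\Bigl(\frac1{A+uz}+\frac1{B-uz}\Bigr)\,du,\label{eq:K}
\end{align}
and set $K:=0$ for $z<0$ and $K:=\infty$ for $z>B$. Thus $K(mp,m-mp,z)=m\,\kl(p+z/m\|p)$. The function $K$ is jointly convex, non-increasing in $A$ and $B$, and non-decreasing in $z$. We shall use \citet[Theorem 1]{reeve} only for uniform variables, where it can be written as follows.

\begin{lemma}[Reeve]\label{lem:reeve}
Let $N(p)$ count how many of $m$ independent uniform variables on $[0,1]$ are at most $p$. For every compact interval $\cP\subset(0,1)$ and every $z\in\R$,
\[
\Prob\Bigl\{\sup_{p\in\cP}\{N(p)-mp\}>z\Bigr\}\le\exp\Bigl\{-\inf_{p\in\cP}K(mp,m-mp,z)\Bigr\}.
\]
\end{lemma}

We next make the problem finite. Fix $\eta\ge\omega_\I(\delta)$ and put $x:=n\eta$. By right-continuity, the supremum defining $Z_\I$ may be taken over a fixed countable set. Points with $F(t)=0$ or $F(t)\ge1-\eta$ almost surely do not contribute to the event $\{Z_\I>\eta\}$, and points with the same value of $F$ almost surely have the same value of $\Fn$. By continuity of probability, it is therefore enough to prove both theorems with the supremum restricted to points $t_1<\dots<t_{d-1}$ of $\I$ for which $p_k:=F(t_k)$ satisfies $0<p_1<\dots<p_{d-1}<1-\eta$. Put
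\[
c_k:=\lfloor np_k+x\rfloor,\qquad \cP:=[p_1,p_{d-1}],\qquad L:=\min_{p\in\cP}K(np,n-np,x).
\]
For $p\in\cP$ we have $\omega(p,\varepsilon(n,\delta))\le\eta<1-p$, and so $L\ge\log(1/\delta)$.

The points $t_k$ cut $\R$ into $d$ cells, which we label $1,\ldots,d$ from left to right. Given any number $m\ge0$ of probability vectors $\mu_1,\ldots,\mu_m\in\R^d$, draw independent labels with these laws, let $N_k$ be the number of labels that are at most $k$, and define
\[
R:=\min_{k<d}(c_k-N_k),\qquad Q(\mu_1,\ldots,\mu_m):=\Prob\{R\ge0\}.
\]
We extend $Q$ to a symmetric multilinear form on $\R^d$. Let $e_1,\ldots,e_d$ be the standard basis, write $a[k]:=a_1+\dots+a_k$ with $a[0]:=0$, and write $\nu\preceq\mu$ if $\nu[k]\ge\mu[k]$ for all $k$. On probability vectors, $Q$ is non-decreasing in each argument with respect to $\preceq$.

Let $\bar\mu$ be the probability vector with $\bar\mu[k]=p_k$ for $k<d$. Call an $n$-tuple of probability vectors \emph{admissible} if its average is $\bar\mu$. The laws of the labels of $X_1,\ldots,X_n$ form an admissible tuple, and $1-Q$ is then the probability that we wish to bound. By Lemma \ref{lem:reeve},
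\begin{equation}\label{eq:iid}
Q(\bar\mu,\ldots,\bar\mu)\ge1-e^{-L}.
\end{equation}
This settles the case $n=1$, so from now on $n\ge2$.

We study $Q$ by varying two arguments at a time. Let $q(a,b):=Q(a,b,\mu_1,\ldots,\mu_m)$. In terms of the $m$ labels drawn from $\mu_1,\ldots,\mu_m$, put $\tau_l:=\max\{k<d:c_k-N_k\le l\}$, with $\max\emptyset:=0$. After two further labels $i,j$ are added, the minimum is non-negative exactly when $R\ge0$, $i\wedge j>\tau_0$ and $i\vee j>\tau_1$. Hence
\begin{equation}\label{eq:q}
q(a,b)=\E\Bigl[\one_{\{R\ge0\}}\bigl\{(a[d]-a[\tau_0])(b[d]-b[\tau_0])-(a[\tau_1]-a[\tau_0])(b[\tau_1]-b[\tau_0])\bigr\}\Bigr].
\end{equation}

Let $\Phi$ and $\phi$ be the standard normal distribution function and density. Put $\Psi(w):=w\Phi(w)+\phi(w)$, so that $\Psi'=\Phi$ and $\Psi(w)>w\vee0$. For $u\in[0,1]$ define
\[
D(w,u):=\Psi(w)-uw>0,\qquad \kappa(w,u):=w/D(w,u),
\]
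and for $u>0$ let $\kappa(-\infty,u):=-1/u$ be the limiting value. The next lemma is the central step.

\begin{lemma}[Discrete Ehrhard inequality]\label{lem:ehrhard}
Let $c_1,\ldots,c_{d-1}$ be arbitrary integers, and let $\nu,\mu_1,\ldots,\mu_m$ be probability vectors with $\nu\preceq\mu_i$ for all $i$. Put $y:=q(e_1,\nu)$. Then $q$ has at most one positive eigenvalue. Moreover, if $a[d]=0$, if $\mu$ is a probability vector with $u:=q(\mu,\mu)>0$, and if $w\in[-\infty,\infty)$ satisfies $\Phi(w)\le y$, then
\begin{equation}\label{eq:ehr}
q(a,a)\le-\kappa(w,u)\,q(a,\mu)^2.
\end{equation}
In particular, if $y\ge1/2$ then $q(a,a)\le0$ whenever $a[d]=0$.
\end{lemma}

To explain the name, note that when $u=\Phi(w)$ we have $\kappa(w,u)=w/\phi(w)$, and that $f''\le-(f')^2w/\phi(w)$ at a point where $f=\Phi(w)$ says that $(\Phi^{-1}\circ f)''\le0$. \citet{ehrhard} proved this concavity for the Gaussian measure of translates of a convex set.

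We apply Lemma \ref{lem:ehrhard} through an extremal argument in the style of \citet{hoeffding}.

\begin{lemma}\label{lem:extremal}
Either $(\bar\mu,\ldots,\bar\mu)$ minimises $Q$ over admissible tuples, or there is a minimiser $(\mu_1,\ldots,\mu_n)$ with $Q(e_1,\mu_1,\ldots,\mu_{n-1})<1/2$.
\end{lemma}

\begin{proof}
The admissible tuples form a compact set. Among the minimisers of $Q$, choose one for which $V:=\sum_{i,k}\mu_i[k]^2$ is smallest. For probability vectors $a$ and $b$, the expression in braces in \eqref{eq:q} equals
\[
1-a[\tau_0]-b[\tau_0]-a[\tau_1]b[\tau_1]+\bigl(a[\tau_0]b[\tau_1]+a[\tau_1]b[\tau_0]\bigr).
\]
Replace $a$ and $b$ by the probability vectors with partial sums $a[k]\vee b[k]$ and $a[k]\wedge b[k]$. The last bracket does not increase, by the rearrangement inequality, and the rest of the expression is unchanged. This operation also preserves $V$ and admissibility. After finitely many such operations we may assume that $\mu_1\preceq\dots\preceq\mu_n$.

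If $\mu_1=\mu_n$ we are done. Otherwise, suppose that $Q(e_1,\mu_1,\ldots,\mu_{n-1})\ge1/2$, and apply Lemma \ref{lem:ehrhard} to $q(a,b):=Q(a,b,\mu_2,\ldots,\mu_{n-1})$ with $\nu=\mu_1$. Taking $a:=(\mu_1-\mu_n)/2$ and $b:=(\mu_1+\mu_n)/2$, we get
\[
q(b,b)=q(\mu_1,\mu_n)+q(a,a)\le q(\mu_1,\mu_n).
\]
So replacing both $\mu_1$ and $\mu_n$ by $b$ gives a minimiser with smaller $V$, which is a contradiction.
\end{proof}

The remaining three lemmas are proved in Section \ref{sec:tech}.

\begin{lemma}\label{lem:half}
If $L\ge\log20$ and $x\ge1$, then $Q(e_1,\mu_1,\ldots,\mu_{n-1})\ge1/2$ for every admissible tuple $(\mu_1,\ldots,\mu_n)$.
\end{lemma}

\begin{lemma}\label{lem:small}
If $L\ge\log20$ and $x<1$, then $np_{d-1}\le e^{-L}$.
\end{lemma}

\begin{lemma}\label{lem:large}
There is an absolute constant $C$ such that, if $L\ge\log2$ and $x\ge C$, then $Q\ge1-e^{-L}$ on all admissible tuples.
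\end{lemma}

\begin{proof}[Proof of Theorems \ref{thm:main} and \ref{thm:compare}]
If $L\ge\log20$ and $x\ge1$, then Lemmas \ref{lem:extremal} and \ref{lem:half} show that $Q\ge Q(\bar\mu,\ldots,\bar\mu)$ on all admissible tuples. This proves Theorem \ref{thm:compare}. Together with \eqref{eq:iid}, it also proves Theorem \ref{thm:main}(i) when $x\ge1$. When $x<1$, we use the fact that $R<0$ forces $N_{d-1}\ge1$. Thus $1-Q\le\E N_{d-1}=np_{d-1}\le e^{-L}\le\delta$ by Lemma \ref{lem:small}. Theorem \ref{thm:main}(ii) follows from Lemma \ref{lem:large}.
\end{proof}

\section{Proofs of technical lemmas}\label{sec:tech}

We begin with a lattice form of the comparison of \citet{bretagnolle}, and include its short proof.

\begin{lemma}\label{lem:convex}
For every integer $j$, the quantity $\E(j-R)_+$ does not decrease when each of $\mu_1,\ldots,\mu_m$ is replaced by their average.
\end{lemma}

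\begin{proof}
Fix all labels but two. Let $r$ be the value of $R$ for the fixed labels, and let $\sigma:=\tau_r$ and $\sigma':=\tau_{r+1}$. Adding labels $i,i'$ lowers $R$ by at least one exactly when $i\wedge i'\le\sigma$ or $i\vee i'\le\sigma'$. It lowers $R$ by two exactly when $i\vee i'\le\sigma$. So, as a bilinear form in the laws of the two labels, $\E(j-R)_+$ takes at $(a,a)$ with $a[d]=0$ the value
\[
\one_{\{j\ge r\}}\bigl\{(a[\sigma']-a[\sigma])^2-a[\sigma]^2\bigr\}+\one_{\{j\ge r-1\}}a[\sigma]^2\ge0.
\]
Hence averaging two of the laws does not decrease $\E(j-R)_+$. Among tuples with a given average, a maximiser with the smallest value of $\sum_{i,k}\mu_i[k]^2$ therefore has all its entries equal.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:half}]
Let $m:=n-1$, and let $N_k$ and $R$ refer to labels drawn from $\mu_1,\ldots,\mu_m$. Then $\E N_k\le np_k<n-x\le m$. An extra label equal to $1$ lowers $R$ by one, so we must show that $\Prob\{R\le0\}\le1/2$.

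\emph{The case $x\ge2.1$.} Let $R^*$ correspond to $m$ independent labels whose common law has partial sums $np_k/m$ for $k<d$. Define the convex function $\Lambda(z):=\inf_{p\in\cP}K(np,m-np,z)$. For an integer $r$, Lemma \ref{lem:reeve} gives $\Prob\{R^*\le r\}\le e^{-\Lambda(x-r-1)}$. By Markov's inequality, Lemma \ref{lem:convex} and monotonicity, for every integer $j\ge1$,
\begin{equation}\label{eq:markov}
\Prob\{R\le0\}\le\frac{\E(j-R^*)_+}{j}=\frac1j\sum_{r<j}\Prob\{R^*\le r\}\le\frac1j\sum_{i\ge-j}e^{-\Lambda(x+i)}.
\end{equation}
Put $\alpha:=e^{-\Lambda(x-1)}>0$, $\beta:=e^{-\Lambda(x)}$ and $\rho:=\beta/\alpha$. Since $K$ is non-increasing in $B$, we have $\beta\le e^{-L}\le1/20$. The integral in \eqref{eq:K} shows that $K(A,B-1,x-1)\ge(1-1/x)^2K(A,B,x)$ for $B>x$, and so
\[
\alpha\le20^{-(11/21)^2}<0.44.
\]
As $\Lambda$ is convex and $\Lambda(0)=0$, we have $\rho<1$ and $e^{-\Lambda(x+i)}\le\alpha\rho^{i+1}$ for all integers $i$ (for $i\ge-1$ if $\rho=0$). Thus \eqref{eq:markov} is at most $\alpha\rho^{1-j}/\{j(1-\rho)\}$.

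If $\rho\le0.12$, then $j=1$ gives the bound $\alpha/0.88<1/2$. If $0.12<\rho\le1/2$, then $j=1$ gives $\beta/\{\rho(1-\rho)\}\le0.05/0.1056<1/2$. If $\rho>1/2$, choose $j\ge2$ with $1-1/j\le\rho\le j/(j+1)$. The function $\rho\mapsto j\rho^j(1-\rho)$ increases on this range, so it is at least $(1-1/j)^j\ge1/4$, and the bound is at most $4\beta<1/2$.

\emph{The case $1\le x<2.1$.} Put $A:=np_{d-1}$ and $B:=n-A>x$, so that $K(A,B,x)\ge\log20>2.99$. Since every $c_k\ge1$, we have $\Prob\{R\le0\}\le\Prob\{N_{d-1}\ge1\}\le A$. We may therefore assume that $A>1/2$.

We claim that if $n\ge n_1\ge A_1+x_1$, $A\ge A_1$ and $x\le x_1$, then
\begin{equation}\label{eq:ends}
K(A,B,x)\le K(A_1,n_1-A_1,x_1)\vee n_1\log\frac{n_1}{n_1-x_1}.
\end{equation}
If $B\ge x_1$, raise $x$ to $x_1$, lower $A$ and $B$ until $A+B=n_1$ while keeping $A\ge A_1$ and $B\ge x_1$, and use convexity along this segment. If $B<x_1$, then $A>n_1-x_1$, and we use $K(A,B,x)\le(A+x)\log(1+x/A)$, which increases in $x$ and decreases in $A$. This proves the claim.

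For $(n_1,A_1,x_1)$ equal to $(2,0.5,1.5)$, $(3,0.5,1.85)$ and $(4,0.8,2.1)$, the right side of \eqref{eq:ends} is below $2.78$, $2.88$ and $2.98$ respectively. The first triple excludes $n=2$, since then $x<B<1.5$. The second shows that $x>1.85$. The third shows that $A<0.8$ if $n\ge4$, while if $n=3$ we have $A<3-x<1.15$. Every $k$ with $c_k=1$ has $np_k<2-x<0.15$. Considering the largest such $k$, if there is one, we obtain
\[
\Prob\{R\le0\}\le0.15+\Prob\{N_{d-1}\ge2\}\le0.15+\binom m2\frac{A^2}{m^2}\le0.15+\Bigl(\frac{1.15^2}4\vee\frac{0.8^2}2\Bigr)<\frac12.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:small}]
Put $A:=np_{d-1}$. We have $\log20\le K(A,n-A,x)\le(A+1)\log(1+1/A)$, and $1.1\log11<\log20$, so $A<0.1$. Hence $n-A>1.9$, and
\begin{align*}
L\le K(A,1.9,1)&=\log(1/A)+A\log(1/A)+(1+A)\log(1+A)-0.9\log(19/9)\\
&\le\log(1/A)+0.24+0.11-0.67<\log(1/A).\qedhere
\end{align*}
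\end{proof}

For Lemma \ref{lem:large} we need the Gaussian inequality itself \citep[Section 4.2]{bogachev}. It states that if $\gamma$ is a Gaussian measure on $C[0,1]$ and $U,U'$ are open convex sets of positive measure, then $2\Phi^{-1}(\gamma((U+U')/2))\ge\Phi^{-1}(\gamma(U))+\Phi^{-1}(\gamma(U'))$. Part (a) below is a standard consequence.

\begin{lemma}\label{lem:gauss}
Let $G$ and $H$ be independent, centred, continuous Gaussian processes on $[0,1]$, and put $W:=G+H$. Let $J\subseteq[0,1]$ be a compact interval and let $\lambda>0$. Then $\Prob\{\max_JG<\lambda\}>1/2$ under either of the following conditions:
\begin{enumerate}
\item[(a)] $\Prob\{\max_JW<\lambda\}>1/2$;
\item[(b)] $W$ is a Brownian bridge, $J=[0,1]$, $e^{-2\lambda^2}=1/2$, and $H$ is not identically zero.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $g(h):=\Prob\{\max_J(G+h)<\lambda\}$ and suppose that $g(0)\le1/2$. Ehrhard's inequality gives $g(h)+g(-h)\le1$ for all $h\in C[0,1]$. By the symmetry of $H$ we get $\E g(H)\le1/2$, which proves (a).

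For (b), write $H=\zeta h+H'$, where $h\ne0$ is deterministic and $\zeta$ is a standard normal variable independent of $H'$. By (a) it suffices to prove the conclusion for $G+H'$, so we may assume that $H=\zeta h$. Since $\E g(H)=1-e^{-2\lambda^2}=1/2$, we have
\begin{equation}\label{eq:sym}
g(rh)=1-g(-rh)\quad\text{for almost every }r\in\R.
\end{equation}
If $h$ took both signs, then $g(rh)$ and $g(-rh)$ would both tend to $0$ as $r\to\infty$. So we may assume that $h\ge0$. Let $\sigma(t)$ be the standard deviation of $G(t)$, and let $k:=\inf\{h(t)/\sigma(t):\sigma(t)>0\}$. From $1-g(-rh)\ge\Prob\{G(t)\ge\lambda+rh(t)\}$ we obtain
\[
\liminf_{r\to\infty}r^{-2}\log\{1-g(-rh)\}\ge-k^2/2.
\]
The covariance of $G$ is a rank-one perturbation of that of $W$. Hence there are $s,t$ with $h(s),h(t)>0$ for which $(G(s),G(t))$ is non-degenerate. The standard deviation $\tau$ of $G(s)+G(t)$ is then less than $\sigma(s)+\sigma(t)$. From $g(rh)\le\Prob\{G(s)+G(t)<2\lambda-rh(s)-rh(t)\}$ we obtain
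\[
\limsup_{r\to\infty}r^{-2}\log g(rh)\le-\frac{\{h(s)+h(t)\}^2}{2\tau^2}<-k^2/2.
\]
These two estimates contradict \eqref{eq:sym}.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:large}]
Suppose not. Then there is a sequence of instances with $x\to\infty$, $L\ge\log2$ and $\min Q<1-e^{-L}$. All limits below are along this sequence, and we pass to subsequences freely. By \eqref{eq:iid} and Lemma \ref{lem:extremal}, each instance has an admissible tuple $(\mu_1,\ldots,\mu_n)$ with
\begin{equation}\label{eq:bad}
\Prob\{R\ge0\}<1-e^{-L},\qquad \Prob\{R\ge1\}\le Q(e_1,\mu_1,\ldots,\mu_{n-1})<1/2.
\end{equation}
Lemma \ref{lem:half} shows that $L<\log20$. Spread the mass which $\mu_i$ gives to label $k$ uniformly over $(p_{k-1},p_k]$, where $p_0:=0$ and $p_d:=1$. This produces independent variables on $[0,1]$ whose distribution functions, again denoted by $F_i$, satisfy $\sum_iF_i(p)=np$. Let $N(p)$ count those which are at most $p$. For every integer $r$, we have $R\ge r$ whenever $\sup_{\cP}\{N(p)-np\}\le x-r$.

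\emph{Step 1: a Gaussian limit.} Let $v:=\max_{p\in\cP}p(1-p)$. By \eqref{eq:K}, $K(np,n-np,x)$ is at least $x^2/[2\{np(1-p)+x\}]$, and it is at most $x^2/[2\{np(1-p)-2x\}]$ when this denominator is positive. Since $L<\log 20$, the first bound shows that $x^2/(nv)$ stays bounded, so $x/(nv)\to0$. Since $L\ge\log2$, the second bound lets us assume that $x/\sqrt{nv}\to\theta\ge\sqrt{2\log2}$. We may also assume that $p_1\to\alpha$ and $p_{d-1}\to\beta$.

Put $\rho:=p_{d-1}$ if $\beta=0$, and $\rho:=1$ otherwise. (The case $\alpha=1$ is treated exactly like $\beta=0$ after reflecting $[0,1]$. This only changes the sign of the centred Gaussian limit, and we omit it.) Then $n\rho\to\infty$, and $x/\sqrt{n\rho}$ converges to some $\lambda>0$. The process $Y(t):=\{N(\rho t)-n\rho t\}/\sqrt{n\rho}$, $t\in[0,1]$, has covariance $s\wedge t-\rho st-\Gamma(s,t)$, where
\[
\Gamma(s,t):=\frac1{n\rho}\sum_{i=1}^n\{F_i(\rho s)-\rho s\}\{F_i(\rho t)-\rho t\}.
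\]
The kernels $\Gamma$ are positive semi-definite and $2$-Lipschitz in each variable, so we may assume that they converge uniformly. Let $H$ and $G$ be independent centred Gaussian processes whose covariances are the limits of $\Gamma$ and of the covariance of $Y$. Then $W:=G+H$ is a Brownian motion if $\beta=0$ and a Brownian bridge otherwise. The increments of $G$ and $H$ have variances at most those of $W$, so both have continuous versions.

The finite-dimensional laws of $Y$ converge to those of $G$ by Lindeberg's theorem. Expanding the product and using independence gives
\[
\E\bigl[\{Y(s)-Y(r)\}^2\{Y(t)-Y(s)\}^2\bigr]\le3(s-r)(t-s)\qquad(r<s<t).
\]
Hence $Y$ converges weakly to $G$ \citep[Theorem 13.5]{billingsley}. By \eqref{eq:bad},
\begin{equation}\label{eq:limit}
\Prob\{\textstyle\max_JG<\lambda\}\le1/2
\end{equation}
for $J=[0,1]$, and also for $J=[\alpha,\beta]$ when $\rho=1$.

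\emph{Step 2: all cases but one contradict Lemma \ref{lem:gauss}.} If $\beta=0$, then $\lambda=\theta$ and $\Prob\{\max W\ge\lambda\}=2\{1-\Phi(\theta)\}<1/2$, so Lemma \ref{lem:gauss}(a) contradicts \eqref{eq:limit}.

Suppose that $0<\beta\le1/2$, so that $\lambda=\theta\sqrt{\beta(1-\beta)}$. Write $W(t)=(1-t)\tilde W(s)$, where $s=t/(1-t)$ and $\tilde W$ is a Brownian motion. If $W(t)\ge\lambda$ for some $t\le\beta$, then the martingale $\exp\{(\lambda/\beta)\tilde W(s)-(\lambda/\beta)^2s/2\}$ reaches $e^{\theta^2/2}\ge2$ by time $\beta/(1-\beta)$. This martingale is strictly positive and has mean one, so that event has probability strictly less than $1/2$. Again Lemma \ref{lem:gauss}(a) contradicts \eqref{eq:limit}. The case $1/2\le\alpha<1$ is symmetric.

So $\alpha<1/2<\beta$ and $\lambda=\theta/2$, and $\Prob\{\max_{[0,1]}W\ge\lambda\}=e^{-2\lambda^2}\le1/2$. By both parts of Lemma \ref{lem:gauss}, \eqref{eq:limit} forces $e^{-2\lambda^2}=1/2$ and $H=0$. Thus $\rho=1$, $\xi:=x/\sqrt n\to\lambda$ and $\Gamma\to0$ uniformly.

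\emph{Step 3: the critical case.} Put $\mu_i^s:=(1-s)\bar\mu+s\mu_i$ and $f(s):=Q(\mu_1^s,\ldots,\mu_n^s)$ for $s\in[0,1]$, and let $\Prob_s$ refer to this tuple. Below, $c$ and $c'$ are positive constants, which may change from line to line but do not depend on $s$ or on the instance.

We use Smirnov's expansion \citep{smirnov,lauwerier}: for $n$ independent uniform variables, and uniformly for $\xi$ in compact subsets of $(0,\infty)$,
\begin{equation}\label{eq:smirnov}
\Prob\{\sqrt nZ_\R>\xi\}=e^{-2\xi^2}\Bigl\{1-\frac{2\xi}{3\sqrt n}+O(1/n)\Bigr\}.
\end{equation}
Since eventually $1/2\in\cP$, we have $L\le K(n/2,n/2,x)=2\xi^2+O(1/n)$. Therefore
\begin{equation}\label{eq:slack}
f(0)\ge1-e^{-L}+c/\sqrt n\ge1/2.
\end{equation}
We shall show that $M:=\max_s\{f(0)-f(s)\}=o(n^{-1/2})$. With \eqref{eq:slack}, this contradicts the first part of \eqref{eq:bad}.

The interpolation multiplies $\Gamma$ by $s^2$, so $Y$ converges to a Brownian bridge along any choice of the values of $s$. Put $S_r:=\Prob_s\{R\ge r\}$ and $l:=\lfloor\sqrt n/4\rfloor$. As $\lambda>1/4$, we eventually have $S_2\ge1/4$ and $S_{2+l}\ge c$ for all $s$. Apply the eigenvalue statement of Lemma \ref{lem:ehrhard} to all $n$ laws, with thresholds $c_k-r$, on the span of $e_1$ and $e_d$. This gives $S_rS_{r+2}\le S_{r+1}^2$. Hence $S_r/S_{r+1}\le(S_2/S_{2+l})^{1/l}\le c^{-1/l}$ for $r\le2$, and so
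\begin{equation}\label{eq:anti}
\Prob_s\{-2\le R\le2\}\le c'/\sqrt n.
\end{equation}

For $i<j$, let $q_{ij}$ be the bilinear form obtained from $Q(\mu_1^s,\ldots,\mu_n^s)$ by freeing the arguments $i$ and $j$, and let $a_{ij}:=\mu_i-\mu_j$. Since $\mu_i-\bar\mu=n^{-1}\sum_j(\mu_i-\mu_j)$, multilinearity gives
\[
f'(s)=-\frac sn\sum_{i<j}q_{ij}(a_{ij},a_{ij}).
\]
Deleting two labels raises $R$ by $0$, $1$ or $2$. Thus $y:=q_{ij}(e_1,e_1)\ge S_2\ge1/4$, and \eqref{eq:slack} and \eqref{eq:anti} give $1/2-y\le M+c'/\sqrt n$. Similarly, \eqref{eq:q} and \eqref{eq:anti} give $|q_{ij}(a_{ij},e_d)|\le c'\|F_i-F_j\|_\infty/\sqrt n$. Now use \eqref{eq:ehr} with $\nu=e_1$, $\mu=e_d$ and $w=\Phi^{-1}(y\wedge\frac12)$. Here $-\kappa(w,u)\le|w|/\Psi(w)\le c'(1/2-y)_+$. Integrating in $s$, we obtain
\[
M\le c'(M+n^{-1/2})\,\Delta,\qquad\text{where}\quad\Delta:=\frac1n\sum_{i=1}^n\sup_{p\in[0,1]}|F_i(p)-p|^2.
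\]
For each fixed integer $b\ge1$, the monotonicity of $F_i$ gives $\Delta\le2/b^2+2\sum_{k=0}^b\Gamma(k/b,k/b)$. Hence $\Delta\to0$ and $M=o(n^{-1/2})$, as required.
\end{proof}

\section{Proofs of the corollaries and examples}\label{sec:cor}

\begin{proof}[Proof of Corollary \ref{cor:dkw}]
Take $\delta:=e^{-2\xi^2}$. Pinsker's inequality gives $\omega_\R(\delta)\le\sqrt{\varepsilon(n,\delta)/2}=\xi/\sqrt n$. If $\delta\le1/2$ and $n\ge n_0:=2C^2/\log2$, then also $C/n\le\xi/\sqrt n$. So the one-sided bounds follow from Theorem \ref{thm:main}. Applying them to $-X_1,\ldots,-X_n$ gives the same bounds for $\sup(F-\Fn)$. A union bound yields the two-sided inequality, which is trivial when $\delta>1/2$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:ks}]
We have $\eta\ge\omega_\R(1/20)$ by Pinsker's inequality, and $n\eta\ge\sqrt{n\log(20)/2}>1$. So Theorem \ref{thm:compare} applies. The statistic $Z_\R^*$ is stochastically largest when $F$ is continuous, and in that case its tail is given by the stated formula \citep{smirnov,bt}.
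\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:fail}]
Let half of the variables be uniform on $[0,1/2]$ and the other half uniform on $[1/2,1]$. Then $2Z_\R$ is the larger of two independent one-sided statistics, each from a uniform sample of size $n/2$. By \eqref{eq:smirnov}, the probability in question tends to $1-(1-\delta^2)^2$, and
\[
1-(1-\delta^2)^2-\delta=\delta(1-\delta)(\delta^2+\delta-1)>0.
\]
The last assertion follows since $\omega_\R(\delta)\vee(C/n)\le\sqrt{\varepsilon(n,\delta)/2}$ for large $n$.
\end{proof}

Finally, we show that $\omega_\I(\delta)$ cannot be replaced by $\sup_{t\in\I}\omega(F(t),\varepsilon)$ when $F$ has atoms, where $\varepsilon:=\varepsilon(n,\delta)$. Take $n\ge2$ with $\delta^{1/n}>1/n$. Let the $X_i$ be identically distributed on three points, so that $F$ takes the values $0<p<p'<1$. Fix $p<\delta^{1/n}-1/n$ so small that $\omega(p,\varepsilon)<1-\delta^{1/n}$, and let $p'\uparrow\delta^{1/n}$. Eventually $\sup_t\omega(F(t),\varepsilon)=\omega(p',\varepsilon)<1-p'$. This threshold is exceeded if no observation falls on the last atom. It is also eventually exceeded if one observation falls on the last atom and all the others on the first. The total probability of these disjoint events tends to $\delta+np^{n-1}(1-\delta^{1/n})>\delta$.

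\section{Proof of the discrete Ehrhard inequality}\label{sec:ehrhard}

Call a symmetric bilinear form \emph{hyperbolic} if it has at most one positive eigenvalue. If $f$ is hyperbolic and $f(b,b)>0$, then
\begin{equation}\label{eq:rcs}
f(a,a)f(b,b)\le f(a,b)^2\quad\text{for all }a.
\end{equation}
The hyperbolicity of $q$ is an inequality of Alexandrov--Fenchel type, and is a special case of the theory of Lorentzian polynomials \citep{bh}. We reprove it by the Bochner method of \citet{svh}. The additional step is to carry a bordered form through the same induction, for which we need one fact about $\kappa$.

\begin{lemma}\label{lem:scalar}
Let $z\in\R$, $w\in[-\infty,\infty)$ and $\Phi(z\vee w)\le u\le1$. Then
\[
\kappa(w,u)D(z,u)^2\ge zD(z,u)+\Phi(w)-\Phi(z).
\]
\end{lemma}

\begin{proof}
We have $\partial_t\kappa(t,u)=\phi(t)/D(t,u)^2$, and so
\[
\kappa(w,u)D(z,u)^2-zD(z,u)=\int_z^w\frac{D(z,u)^2}{D(t,u)^2}\,\phi(t)\,dt.
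\]
Between $z$ and $w$ we have $\partial_tD(t,u)=\Phi(t)-u\le0$. The ratio in the integrand is therefore at least $1$ if $w>z$ and at most $1$ if $w<z$. In both cases the oriented integral is at least $\Phi(w)-\Phi(z)$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:ehrhard}]
Put $\iota(w):=w/\Psi(w)$. Since $\iota'=\phi/\Psi^2$, this is an increasing bijection from $\R$ onto $(-\infty,1)$. For $w\in\R$ define a quadratic form on $\R^d\times\R$ by
\[
q^w(a,s):=q(a,a)+2s\,a[d]+\iota(w)s^2.
\]
We prove the following by induction on $m$, for all thresholds and all laws as in the lemma:
\begin{enumerate}
\item[(A)] $q$ is hyperbolic;
\item[(B)] $q^w$ is hyperbolic for every $w\in\R$ with $\Phi(w)\le y$.
\end{enumerate}
These statements imply \eqref{eq:ehr}. For $w=-\infty$, it is \eqref{eq:rcs} for $q$. For $w\in\R$, apply \eqref{eq:rcs} to $q^w$ and the vectors $(a,s)$ and $(\mu,0)$, which gives
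\[
u\,q(a,a)\le\{q(a,\mu)+s\}^2-u\,\iota(w)s^2.
\]
The choice $s=-q(a,\mu)/\{1-u\iota(w)\}$ yields \eqref{eq:ehr}. The last assertion of the lemma is the case $w=0$ and $\mu=e_d$, for which $u\ge y>0$.

\emph{The case $m=0$.} By \eqref{eq:q}, $q(a,a)$ is zero or a difference of two squares, which gives (A). If $y>0$ then every $c_k\ge1$, so $\tau_0=0$ and
\[
q^w(a,s)=(a[d]+s)^2-a[\tau_1]^2-\{1-\iota(w)\}s^2.
\]
This gives (B).

\emph{The inductive step.} Let $m\ge1$ and $\mu:=\mu_m$. Mixing each of $\nu,\mu_1,\ldots,\mu_m$ with the same small amount of the uniform law preserves the order $\preceq$, and hyperbolicity passes to limits. So we may assume that all coordinates $\mu(j)$ of $\mu$ are positive. For $j=1,\ldots,d$ put
\[
q_j(a,b):=Q(a,b,\mu_1,\ldots,\mu_{m-1},e_j),\qquad u_j:=q_j(\mu,\mu),\qquad y_j:=q_j(e_1,\nu).
\]
Then $q_j$ is the form associated with $m-1$ laws and the thresholds $c_k-\one_{\{j\le k\}}$, so the inductive hypothesis applies to it. By multilinearity and symmetry,
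\begin{equation}\label{eq:mix}
q=\sum_j\mu(j)q_j,\qquad y=\sum_j\mu(j)y_j,\qquad q_j(a,\mu)=q(a,e_j).
\end{equation}
Since $e_1\preceq\nu\preceq\mu$ and $e_1\preceq e_j$, monotonicity gives $u_j=q_j(\mu,\mu)\ge y_j$ and $u_j=q(\mu,e_j)\ge y$. Thus
\begin{equation}\label{eq:order}
y\vee y_j\le u_j\le1.
\end{equation}

\emph{Proof of (A).} All our matrices have non-negative entries. So if $u_j=0$, then both $q_j$ and the $j$th row of $q$ vanish. We may assume that $q\ne0$, and we restrict to the set $T:=\{j:u_j>0\}$. By \eqref{eq:mix} and \eqref{eq:rcs},
\[
q(a,a)\le\sum_{j\in T}\frac{\mu(j)}{u_j}\,q(a,e_j)^2.
\]
Let $P$ be the diagonal matrix with entries $\sqrt{\mu(j)/u_j}$ for $j\in T$, and let $\mathcal A:=PqP$. The last display says that $\mathcal A^2-\mathcal A$ is positive semi-definite, so $\mathcal A$ has no eigenvalue in $(0,1)$. The positive vector $P^{-1}\mu$ is an eigenvector of $\mathcal A$ with eigenvalue $1$. Also $\mathcal A$ is irreducible, because $q(e_j,e_d)\ge u_j>0$ for all $j\in T$. By the Perron--Frobenius theorem, $1$ is the largest eigenvalue of $\mathcal A$ and is simple. Hence it is the only positive eigenvalue, and $q$ is hyperbolic.

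\emph{Proof of (B).} Let $w\in\R$ satisfy $\Phi(w)\le y$. Then $y>0$, and every $u_j>0$ by \eqref{eq:order}.

We first show that $b[d]=0$ for every $b$ in the kernel of $q$. If not, scale $b$ so that $b[d]=1$, and put $a:=b-\mu$. Then $a[d]=0$, $q_j(a,\mu)=-u_j$ and $q(a,a)=\sum_j\mu(j)u_j$. By \eqref{eq:ehr} for $q_j$, we have $q_j(a,a)\le u_j$ for every $j$. The inequality is strict when $y_j>0$, since $\kappa(t,u_j)>-1/u_j$ for finite $t$. Some $y_j$ is positive, so this contradicts \eqref{eq:mix}.

It follows that the all-ones vector lies in the range of $q$. That is, there is $v\in\R^d$ with $q(a,v)=a[d]$ for all $a$. Completing the square,
\[
q^w(a,s)=q(a+sv,a+sv)+\{\iota(w)-v[d]\}s^2.
\]
In view of (A), it remains to show that $v[d]\ge\iota(w)$. Suppose otherwise. Then $v[d]=\iota(z)$ for some $z<w$, and so $\Phi(z)<y$. The vector $a:=\Psi(z)v-z\mu$ satisfies $a[d]=0$, and
\[
q_j(a,\mu)=q(a,e_j)=D(z,u_j),\qquad q(a,a)=-z\,q(a,\mu)=-\sum_j\mu(j)\,zD(z,u_j).
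\]
Take any $t\in[-\infty,\infty)$ with $\Phi(t)\le y_j$. By \eqref{eq:order} we have $\Phi(z\vee t)\le u_j$. So \eqref{eq:ehr} for $q_j$ and Lemma \ref{lem:scalar} give
\[
-q_j(a,a)\ge\kappa(t,u_j)D(z,u_j)^2\ge zD(z,u_j)+\Phi(t)-\Phi(z).
\]
Taking the supremum over $t$ replaces $\Phi(t)$ by $y_j$. Now average over $j$ with weights $\mu(j)$ and use \eqref{eq:mix}. The result is
\[
-q(a,a)\ge-q(a,a)+y-\Phi(z),
\]
which contradicts $\Phi(z)<y$. This proves (B) and completes the induction.
\end{proof}

\end{document}
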